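\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\hf}{\frac12}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\G}{\mathfrak g}
\newcommand{\SG}{\overline{\mathfrak g}}
\newcommand{\U}{\mathfrak u}
\newcommand{\SU}{\overline{\mathfrak u}}
\newcommand{\cL}{\mathfrak l}
\newcommand{\sL}{\overline{\mathfrak l}}
\newcommand{\sS}{\overline{\mathfrak s}}
\newcommand{\PL}{\mathcal P^+_{\mathfrak l}}
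\newcommand{\HH}{\mathrm H}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Polarization and Kostant's homology formula]{Polarization and the Kostant homology formula for infinite-dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cheng--Kwon homology formula for
$\hgl_{\infty|\infty}$ and its subalgebras of classical types. A
polarization identity and one explicit highest weight vector reduce the
formula to Kostant's theorem for finite-dimensional Lie algebras. The only
theorem on Lie superalgebras that we assume is the
Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polarization is one of the oldest devices of invariant theory \cite{We}.
One replaces an occurrence of a variable by a new variable. In
characteristic zero nothing is lost, since substituting back returns a
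non-zero multiple of the original expression. This remains true when the
old variable is odd and the new one is even. With infinitely many even
variables available, all the odd ones can therefore be removed.

In this paper we use this observation to prove the main theorem of Cheng and
Kwon \cite[Theorem 5.1]{CK}. Let $\SG$ be the Lie superalgebra
$\hgl_{\infty|\infty}$, or its subalgebra of type $\mf b$, $\mf c$ or
$\mf d$, with parabolic decomposition $\SG=\SU_+\oplus\sL\oplus\SU_-$. Its
matrices are indexed by $\hf\Z$, and the integral indices give a Lie algebra
$\G=\U_+\oplus\cL\oplus\U_-$ of the same type. The theorem states that, for
the dominant weights $\La$ of $\G$ occurring in Howe duality,
\begin{equation}\label{eq:intro}
\HH_k(\SU_-;L(\SG,\theta(\La)))\cong\bigoplus_{w\in W^0_k}L(\sL,\theta(w\circ\La)).
\end{equation}
Here $W^0_k$ consists of the minimal coset representatives of length $k$ in
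the Weyl group of $\G$, and $\theta$ replaces a partition by its modified
Frobenius coordinates.

The argument runs as follows. Call a module polynomial if its weights have
non-negative integral coordinates, almost all zero. For such a module $M$,
let $TM$ be the part whose weights involve only integral indices.
Polarization shows that $TM$ generates $M$. It follows that $M$ and $TM$
have the same lattice of submodules, and that $TM$ determines $M$. So it
suffices to prove \eqref{eq:intro} after applying $T$. An explicit highest
weight vector shows that $T$ undoes $\theta$, and \eqref{eq:intro} becomes
Kostant's formula \cite{Ko} for $\G$.

The proof in \cite{CK}, extended to oscillator modules in \cite{CKW},
combines two families of Howe dualities, character formulas, a
semisimplicity theorem for tensor modules, and a type-by-type comparison of
Casimir eigenvalues. The simplest earlier proof known to us, and the closest
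to ours, comes from the super duality of Cheng and Lam \cite{CL} and Cheng,
Lam and Wang \cite{CLW1,CLW2}; see also \cite[Chapter 6]{CW}. Our $\SG$ is a
special case of their $\widetilde{\G}$. The functor $T$, the fact that it
preserves irreducible modules, and the idea of applying it to the chain
complex are due to these authors. To transfer homology along $T$ they rely on
three further ingredients:
\begin{itemize}
\item[(a)] the theory of tensor modules and hook Schur functions, which comes
from Schur--Sergeev duality \cite{BR,S};
\item[(b)] semisimplicity of the category of tensor modules, proved in
\cite[Theorems 3.1 and 3.2]{CK} by separating central characters and then
passing to infinite rank;
\item[(c)] an induction that follows highest weights through sequences of odd
reflections and auxiliary Borel subalgebras \cite[Section 3]{CL}.
\end{itemize}
Our contribution is to dispense with all three. The identity
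\eqref{eq:polar} replaces (a) and (b), and the commutators \eqref{eq:comm}
replace (c). The four types are treated together. Complete reducibility of
the homology and the hook Schur character formula come out as consequences.

Two related ideas should also be credited. Lemma \ref{lem:lattice} is an
analogue of truncation by an idempotent of a Schur algebra
\cite[Chapter 6]{Gr}, and polarization between letters of opposite parity is
used in superalgebraic invariant theory \cite{BPT}. A reduction to the even
case in the language of polynomial functors, based on (a), can be found in
\cite[Section 1]{KS}.

Section \ref{sec:algebras} contains the definitions and Kostant's formula.
The two lemmas that carry the proof are in Section \ref{sec:poly}, and the
theorem is deduced in Section \ref{sec:homology}. Section \ref{sec:index}
lists the notation. We work over $\C$, and write $\N=\{1,2,\ldots\}$ and
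$\Z_+=\N\cup\{0\}$.

\section{Infinite-dimensional Lie algebras and superalgebras}\label{sec:algebras}

\subsection{The Lie superalgebra $\SG$}\label{sec:super}

Let $\C^{\infty|\infty}$ have basis $\{e_r\mid r\in\hf\Z\}$. The vector $e_r$
is even if $r$ is integral, and odd if $r$ is \emph{half-integral}, that is,
$r\in\hf+\Z$. The matrix units $E_{rs}$ span $\gl_{\infty|\infty}$. The central
extension $\hgl_{\infty|\infty}=\gl_{\infty|\infty}\oplus\C K$ is defined by
the cocycle $\operatorname{Str}([J,A]B)$, where $J=\sum_{r\le0}E_{rr}$.

In type $\mf a$ we put $\SG=\hgl_{\infty|\infty}$. In types $\mf{b,c,d}$,
$\SG$ is spanned by $K$ and the matrices preserving the following even
bilinear form, where $i,j\in\Z$ and $r,s\in\hf+\Z$:
\[
\begin{array}{c|ccc}
 &\mf b&\mf c&\mf d\\ \hline
(e_i|e_j)&(-1)^i\delta_{i,-j}&\operatorname{sgn}(i)\delta_{i,-j}&\delta_{i,-j}\\
(e_r|e_s)&(-1)^{r+\hf}\delta_{r,-s}&\delta_{r,-s}&\operatorname{sgn}(r)\delta_{r,-s}
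\end{array}
\]
In types $\mf c$ and $\mf d$ the index $0$ is omitted. These are the
superalgebras $\widehat{\mc B},\widehat{\mc C},\widehat{\mc D}$ of \cite{CK}.
The letter $\mf x$ denotes the type. Positive root vectors are the upper
triangular ones.

Let $\mathbb I=\hf\Z$ in type $\mf a$, and $\mathbb I=\hf\N$ otherwise. The
sets $\hf\N$ and, in type $\mf a$ only, $-\hf\Z_+$ are called the
\emph{blocks} of $\mathbb I$. The Cartan subalgebra $\ov{\mf h}$ has a basis
consisting of $K$ and the elements
\[
h_r=\begin{cases}
E_{rr},&\mf x=\mf a,\ r>0,\\
-E_{rr},&\mf x=\mf a,\ r\le0,\\
E_{rr}-E_{-r,-r},&\mf x\ne\mf a,
\end{cases}\qquad r\in\mathbb I.
\]
For $\gamma\in\ov{\mf h}^*$ we call $\gamma_r=\langle\gamma,h_r\rangle$ the
\emph{coordinates} and $\langle\gamma,K\rangle$ the \emph{level} of $\gamma$.
Let $\eta_r$ be the weight of level $0$ with
$\langle\eta_r,h_s\rangle=\delta_{rs}$.

The Levi subalgebra $\sL\supset\ov{\mf h}$ has the roots $\eta_r-\eta_s$, with
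$r\neq s$ in the same block. Every other root of $\SG$ has the form
$\pm(\eta_r+\eta_s)$ or $\pm\eta_r$. Those with the sign $+$ are negative, and
their root vectors span $\SU_-$. Those with the sign $-$ give $\SU_+$. Thus
$\SG=\SU_+\oplus\sL\oplus\SU_-$, and
\begin{equation}\label{eq:nonneg}
\text{the roots of $\SU_-$ have non-negative coordinates.}
\end{equation}

Put $v_r=e_r$ for $r>0$. In type $\mf a$, let $v_r=e_r^*$ $(r\le 0)$ be dual
to the vectors $e_r$ $(r\le0)$. For each block the $v_r$ span an $\sL$-module
$V$. These actions identify $\sL$ with the direct sum of $\C K$ and one copy
of $\gl(V)$ for each block. Here $\gl(V)$ is the span of the matrix units
$F_{rs}\colon v_t\mapsto\delta_{st}v_r$. We have $F_{rr}=h_r$, and $F_{rs}$
has weight $\eta_r-\eta_s$. Within a block write $r\prec s$ if $|r|<|s|$.
Then $F_{rs}$ is a positive root vector exactly when $r\prec s$. We list the
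integral and the half-integral indices of a block as
\[
a_1\prec a_2\prec\cdots\qquad\text{and}\qquad b_1\prec b_2\prec\cdots,
\]
respectively. So $a_i=i$, $b_j=j-\hf$ in $\hf\N$, while $a_i=1-i$,
$b_j=\hf-j$ in $-\hf\Z_+$.

\subsection{The Lie algebra $\G$}\label{sec:even}

Let $\G\subset\SG$ be spanned by $K$ and the matrices in $\SG$ supported on
integral rows and columns. Equivalently, $\G$ is spanned by $K$, the $h_i$
with $i$ integral, and the root vectors whose roots have all half-integral
coordinates zero. Its intersections with $\ov{\mf h},\sL,\SU_\pm$ are denoted
by $\mf h,\cL,\U_\pm$.

This is the Lie algebra $\hgl_\infty$, $\mf b_\infty$, $\mf c_\infty$ or
$\mf d_\infty$ of \cite{CK}. The last three are defined there by the forms
$\delta_{i,-j}$, $(-1)^i\delta_{i,1-j}$ and $\delta_{i,1-j}$ on
$\bigoplus_{i\in\Z}\C e_i$. These are carried to our forms by
$e_{-i}\mapsto(-1)^ie_{-i}$, by $e_{1-i}\mapsto(-1)^ie_{-i}$ and by
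$e_{1-i}\mapsto e_{-i}$, respectively, for $i>0$, the other basis vectors
being fixed. The substitutions respect $J$ and the order of the indices.

The simple roots of $\cL$ are the $\eta_{a_p}-\eta_{a_{p+1}}$ $(p\in\N)$. They
are denoted by $\alpha_p$ in the block $\hf\N$ and by $\alpha_{-p}$ in the
other block. The remaining simple root of $\G$ and its coroot are
\begin{equation}\label{eq:alpha0}
\begin{array}{c|cccc}
&\mf a&\mf b&\mf c&\mf d\\ \hline
\alpha_0&-\eta_0-\eta_1&-\eta_1&-2\eta_1&-\eta_1-\eta_2\\
\alpha_0^\vee&K-h_0-h_1&2K-2h_1&K-h_1&2K-h_1-h_2
\end{array}
\end{equation}

\subsection{Highest weights}\label{sec:weights}

We write $L(\mf s,\gamma)$ for the irreducible module of highest weight
$\gamma$ over $\mf s=\G,\cL,\SG,\sL$. Let $\PL$ be the set of
$\mu\in\mf h^*$ such that $\nu=(\mu_{a_1},\mu_{a_2},\ldots)$ is a partition
for each block. We identify $\nu$ with its set of boxes $(i,j)$,
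$1\le j\le\nu_i$, and write $\nu'$ for its conjugate.

For $\mu\in\PL$, label each box $(i,j)$ of each of its partitions by the
$\prec$-smaller of $a_i$ and $b_j$. Let $\theta(\mu)\in\ov{\mf h}^*$ have the
same level as $\mu$, and coordinates
\[
\theta(\mu)_r=\text{the number of boxes labelled }r.
\]
With $\langle n\rangle=\max(n,0)$, these coordinates, listed in the order
$\prec$, are
\begin{equation}\label{eq:theta}
\begin{aligned}
&(\nu'_1,\langle\nu_1-1\rangle,\langle\nu'_2-1\rangle,\langle\nu_2-2\rangle,\ldots)
&&\text{in the block }\tfrac12\N,\\
&(\nu_1,\langle\nu'_1-1\rangle,\langle\nu_2-1\rangle,\langle\nu'_2-2\rangle,\ldots)
&&\text{in the block }{-\tfrac12}\Z_+.
\end{aligned}
\end{equation}
Hence $\theta$ is the map of \cite[Section 5.2]{CK}.

We call $\La\in\PL$ \emph{dominant} if
$\langle\La,\alpha_0^\vee\rangle\in\Z_+$. The weights $\La^{\mf x}(\la)$,
$\la\in\mc P(G)$, considered in \cite{CK} are the following.
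\begin{itemize}
\item[$\cdot$] Type $\mf a$, $G={\rm GL}(\ell)$: $\la$ is a non-increasing
sequence of $\ell$ integers. Its positive entries form a partition $\la^+$,
and the absolute values of its negative entries form a partition $\la^-$. The
weight has level $\ell$, and partitions $(\la^+)'$ in $\hf\N$ and $(\la^-)'$
in $-\hf\Z_+$.
\item[$\cdot$] Types $\mf b$ and $\mf c$, $G={\rm Pin}(2\ell)$ and
${\rm Sp}(2\ell)$: $\la$ is a partition with $\la'_1\le\ell$. The weight has
level $\ell$ and partition $\la'$.
\item[$\cdot$] Type $\mf d$, $G={\rm O}(m)$: $\la$ is a partition with
$\la'_1+\la'_2\le m$. The weight has level $m/2$ and partition $\la'$.
\end{itemize}
All of them are dominant, by \eqref{eq:alpha0}. The formulas defining the
weights $\ov\La^{\mf x}(\la)$ in \cite{CK} are those of \eqref{eq:theta}, so
that $\ov\La^{\mf x}(\la)=\theta(\La^{\mf x}(\la))$.

\subsection{$\U_-$-homology groups of $\G$-modules}\label{sec:kostant}

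For a Lie superalgebra $\U$ and a $\U$-module $M$, $\HH_k(\U;M)$ is the
homology of the Chevalley--Eilenberg complex $\bigwedge^k\U\otimes M$.
Exterior powers are taken in the super sense. In particular, the powers of a
non-zero odd vector do not vanish.

Let $W$ be the Weyl group of $\G$. Put $w\circ\mu=w(\mu+\rho_c)-\rho_c$, where
$\rho_c\in\mf h^*$ is any weight taking the value $1$ on all simple coroots.
Let $W^0_k$ be the set of $w\in W$ of length $k$ such that $w^{-1}\alpha_j$ is
positive for all $j\ne0$. These are the minimal length representatives, of
length $k$, of the right cosets of the Weyl group of $\cL$. If $\La\in\PL$ is
dominant and $w\in W^0_k$, then $w\circ\La$ is $\cL$-dominant and differs from
$\La$ by an element of the root lattice. Hence $w\circ\La\in\PL$.

Kostant's theorem \cite[Theorem 5.14]{Ko}, in the homological form of
\cite{GL}, is the formula below for a finite-dimensional irreducible module
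over a finite-dimensional semisimple Lie algebra with a standard parabolic
decomposition. The extension to $\G$ is well known \cite{J}. We include the
passage to the limit for completeness.

\begin{prop}\label{prop:kostant}
For dominant $\La\in\PL$ and $k\in\Z_+$ there is an isomorphism of
$\cL$-modules
\[
\HH_k(\U_-;L(\G,\La))\cong\bigoplus_{w\in W^0_k}L(\cL,w\circ\La).
\]
\end{prop}

\begin{proof}
Let $\G_n$ be generated by $\mf h$ and the root vectors for $\pm\alpha_i$,
$|i|\le n$. Up to a central summand it is finite-dimensional semisimple. The
highest weight vector of $L(\G,\La)$ generates a finite-dimensional
irreducible $\G_n$-module $L_n$. The complex for $(\U_-\cap\G_n,L_n)$ is the
part of the complex for $(\U_-,L(\G,\La))$ with weights in
$\La-\sum_{|i|\le n}\Z_+\alpha_i$. So $\HH_k(\U_-;L(\G,\La))$ is the
increasing union of the spaces $\HH_k(\U_-\cap\G_n;L_n)$.

By Kostant's theorem the $n$-th space is a direct sum of irreducible
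$(\cL\cap\G_n)$-modules, with highest weight vectors $c_w$ of the distinct
weights $w\circ\La$. Here $w$ runs over the elements of $W^0_k$ in the Weyl
group of $\G_n$. For weight reasons $c_w$ is also killed by the root vectors
for $\alpha_i$, $|i|>n$, so the same $c_w$ serves for all larger $n$. Now take
the union over $n$.
\end{proof}

\section{Polynomial modules}\label{sec:poly}

\subsection{Polarization}\label{sec:polar}

Let $(\sS,\mf s)$ be either $(\SG,\G)$ or $(\sL,\cL)$. For a weight $\gamma$
with finitely many non-zero coordinates put
\[
\deg\gamma=\sum_{r\in\mathbb I\setminus\Z}\gamma_r.
\]
This defines a $\Z$-grading of $\sS$, whose reduction modulo $2$ is the parity.

An $\sS$-module $M$ is called \emph{polynomial} if it is a sum of
$\ov{\mf h}$-weight spaces and each of its weights has coordinates in $\Z_+$,
almost all zero. We always take the parity of a weight vector to be its
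degree modulo $2$. For a highest weight module this only fixes the parity of
the generator. Submodules, quotients, direct sums and tensor products of
polynomial modules are polynomial.

Let $TM$ be the degree $0$ part of a polynomial module $M$. It is the sum of
the weight spaces whose half-integral coordinates all vanish, and it is an
$\mf s$-module. The functor $T$ is exact and commutes with direct sums.

\begin{lem}\label{lem:lattice}
Let $M$ be a polynomial $\sS$-module.
\begin{itemize}
\item[(i)] $M$ is generated by $TM$.
\item[(ii)] If $X\subseteq TM$ is an $\mf s$-submodule, then $T(U(\sS)X)=X$.
\end{itemize}
Consequently $N\mapsto TN$ is a bijection from the $\sS$-submodules of $M$ to
the $\mf s$-submodules of $TM$. In particular, $M$ is irreducible if and only
if $TM$ is.
\end{lem}

\begin{proof}
(i) Let $v\in M$ have weight $\gamma$ with $\deg\gamma>0$. Choose a
half-integral $r$ with $\gamma_r>0$, and an integral $j$ in the same block
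with $\gamma_j=0$. Then $F_{rj}v=0$, since the $j$-th coordinate of its weight
would be $-1$. Hence
\begin{equation}\label{eq:polar}
F_{rj}F_{jr}v=[F_{rj},F_{jr}]v=(h_r+h_j)v=\gamma_rv.
\end{equation}
The vector $F_{jr}v$ has degree $\deg\gamma-1$, so (i) follows by induction on
the degree.

(ii) Write $\sS=\sS_{>0}\oplus\sS_{\le0}$ according to degree. The subalgebra
$\sS_{\le0}$ is spanned by $\mf s$, the $h_r$ with $r$ half-integral, and root
vectors whose roots have a negative half-integral coordinate. Elements of the
last two kinds kill $TM$, so $X$ is stable under $\sS_{\le0}$. By the
Poincar\'e--Birkhoff--Witt theorem $U(\sS)X=U(\sS_{>0})X$, and the degree $0$
part of this space is $X$.

Finally, (ii) and (i), the latter applied to submodules of $M$, say that
$X\mapsto U(\sS)X$ is inverse to $N\mapsto TN$.
\end{proof}

\begin{cor}\label{cor:iso}
If $M$ and $M'$ are polynomial $\sS$-modules with $TM\cong TM'$, then
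$M\cong M'$.
\end{cor}

\begin{proof}
The graph of an isomorphism $TM\to TM'$ equals $TN$ for a submodule
$N\subseteq M\oplus M'$. The projections $N\to M$ and $N\to M'$ become
isomorphisms under $T$. So $T$ kills their kernels and cokernels, which
therefore vanish by Lemma \ref{lem:lattice}(i).
\end{proof}

\subsection{Irreducible highest weight modules}\label{sec:hw}

Fix a block, with its module $V$, and a partition $\nu$. Put
\[
Q_\nu=\bigotimes_{j=1}^{\nu_1}\textstyle\bigwedge^{\nu'_j}V,\qquad
\displaystyle\xi_\nu=\bigotimes_{j=1}^{\nu_1}\big(v_{a_1}\wedge\cdots\wedge v_{a_{\nu'_j}}\big)\in Q_\nu.
\]
We picture $\xi_\nu$ as the diagram $\nu$ with $v_{a_i}$ in every box of row
$i$, the columns being the tensor factors. It has weight
$\sum_i\nu_i\eta_{a_i}$, and
\begin{equation}\label{eq:kill}
F_{a_pa_i}\xi_\nu=0\quad(p<i),\qquad F_{rb_q}\xi_\nu=0\quad(\text{all }r,q).
\end{equation}
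The odd elements $X_{ij}=F_{b_ja_i}$ $(i,j\in\N)$ act as anticommuting
operators of square zero. Taking the factors in any fixed order, we define
\[
\ov\xi_\nu=\Big(\prod_{(i,j)\in D}X_{ij}\Big)\xi_\nu,\qquad
D=\{(i,j)\in\nu\mid b_j\prec a_i\}.
\]
Each box of $D$ trades one $\eta_{a_i}$ for one $\eta_{b_j}$. So the $r$-th
coordinate of the weight of $\ov\xi_\nu$ is the number of boxes labelled $r$
in Section \ref{sec:weights}.

\begin{lem}\label{lem:vector}
The vector $\ov\xi_\nu$ is non-zero and is killed by all positive root vectors
of $\gl(V)$.
\end{lem}

\begin{proof}
Expand $\ov\xi_\nu$ by the Leibniz rule. In each term, $X_{ij}$ replaces
$v_{a_i}$ by $v_{b_j}$ in one box of row $i$. There is exactly one term in
which every $v_{b_j}$ occurs only in column $j$, namely the one where each
$X_{ij}$ acts on the box $(i,j)$. This term is a non-zero monomial and no
other term can cancel it. Hence $\ov\xi_\nu\ne0$.

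Integral and half-integral indices alternate, so the simple root vectors are
odd. It is therefore enough to consider $X_{pq}$ with $b_q\prec a_p$, and
$Y=F_{a_pb_q}$ with $a_p\prec b_q$.

Suppose that $b_q\prec a_p$. If $(p,q)\in\nu$, then $X_{pq}$ is already a
factor of the product. If not, then all of row $p$ lies in $D$, so $v_{a_p}$
does not occur in $\ov\xi_\nu$. In both cases $X_{pq}\ov\xi_\nu=0$.

Suppose that $a_p\prec b_q$. We have
\begin{equation}\label{eq:comm}
\begin{aligned}
{}[Y,X_{ij}]&=\delta_{jq}F_{a_pa_i}+\delta_{ip}F_{b_jb_q},\\
[[Y,X_{ij}],X_{kl}]&=\delta_{ip}\delta_{lq}X_{kj}-\delta_{jq}\delta_{kp}X_{il}.
\end{aligned}
\end{equation}
If $(i,q)\in D$, then $a_p\prec b_q\prec a_i$, and so $p<i$. Thus, by
\eqref{eq:kill}, $\xi_\nu$ is killed by $Y$ and by $[Y,X_{ij}]$ for all
$(i,j)\in D$. In $Y\ov\xi_\nu$, move $Y$ and then these commutators to the
right. By \eqref{eq:comm}, what remains is a signed sum of terms, each obtained
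from the product defining $\ov\xi_\nu$ by replacing two factors $X_{iq}$ and
$X_{pj}$ by the single factor $X_{ij}$. For such a pair
\[
b_j\prec a_p\prec b_q\prec a_i.
\]
Hence $j<q$ and $p<i$, and $(i,j)$, which lies to the left of $(i,q)$, is a
third box of $D$. The term thus contains $X_{ij}$ twice, and vanishes.
\end{proof}

\begin{prop}\label{prop:irr}
Let $\mu\in\PL$, and let $(\sS,\mf s)$ be $(\sL,\cL)$ or $(\SG,\G)$. Then
$L(\sS,\theta(\mu))$ is polynomial and
$TL(\sS,\theta(\mu))\cong L(\mf s,\mu)$.
\end{prop}

\begin{proof}
Let $Q$, $\xi$ and $\ov\xi$ be the tensor products over the blocks of $Q_\nu$,
$\xi_\nu$ and $\ov\xi_\nu$, where $\nu$ is the partition of $\mu$ in the
block. Let $K$ act on $Q$ by the level of $\mu$. Then $Q$ is a polynomial
$\sL$-module, and $\xi\in TQ$ is an $\cL$-highest weight vector of weight
$\mu$. Over each $\cL\cap\G_n$ it generates a finite-dimensional, hence
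irreducible, highest weight module. So $U(\cL)\xi\cong L(\cL,\mu)$. By Lemma
\ref{lem:lattice} the module $M=U(\sL)\xi$ is irreducible, with
$TM\cong L(\cL,\mu)$. It contains $\ov\xi$, so $M\cong L(\sL,\theta(\mu))$ by
Lemma \ref{lem:vector}.

Now let $\SU_+$ act on $M$ by zero. The induced $\SG$-module
$U(\SU_-)\otimes M$ has highest weight $\theta(\mu)$, and is polynomial by
\eqref{eq:nonneg}. So its irreducible quotient $L=L(\SG,\theta(\mu))$ is
polynomial, and $TL$ is irreducible by Lemma \ref{lem:lattice}. The image of
the generator $1\otimes\xi$ in $L$ is non-zero. It lies in $TL$ and is a
$\G$-highest weight vector of weight $\mu$. Hence $TL\cong L(\G,\mu)$.
\end{proof}

\section{Computation of $\SU_-$-homology groups}\label{sec:homology}

In characters we ignore the action of $K$. For each block put
$y_i=e^{\eta_{a_i}}$ and $z_j=e^{\eta_{b_j}}$. Then $\ch L(\cL,\mu)$ is the
product over the blocks of the Schur functions $s_\nu(y)$. The map
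$\omega^{\mf x}$ of \cite{CK} acts in each block by replacing a symmetric
function $f(y)$ with $f(y,z)$ and applying the standard involution in the
variables $z$. Equivalently, it is the ring homomorphism given in each block by
\begin{equation}\label{eq:omega}
\omega^{\mf x}(\mathbf e_n(y))=\sum_{p+q=n}\mathbf e_p(y)\mathbf h_q(z)
=\ch\textstyle\bigwedge^nV,
\end{equation}
where $\mathbf e_n$ and $\mathbf h_n$ are the elementary and complete
symmetric functions.

\begin{thm}\label{thm:main}
Let $\La\in\PL$ be dominant and let $k\in\Z_+$. There is an isomorphism of
$\sL$-modules
\[
\HH_k(\SU_-;L(\SG,\theta(\La)))\cong\bigoplus_{w\in W^0_k}L(\sL,\theta(w\circ\La)).
\]
Moreover,
$\ch\HH_k(\SU_-;L(\SG,\theta(\La)))=\omega^{\mf x}\big(\ch\HH_k(\U_-;L(\G,\La))\big)$.
\end{thm}

\begin{proof}
Put $L=L(\SG,\theta(\La))$. By \eqref{eq:nonneg} and Proposition
\ref{prop:irr}, $\bigwedge^\bullet\SU_-\otimes L$ is a complex of polynomial
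$\sL$-modules. All degrees in $\SU_-$ and $L$ are non-negative, and
$T\SU_-=\U_-$. Hence
\[
\textstyle T\big(\bigwedge^k\SU_-\otimes L\big)=\bigwedge^k\U_-\otimes TL.
\]
On this subspace the boundary operator is that of the subalgebra $\U_-$. By
exactness of $T$ and Propositions \ref{prop:irr} and \ref{prop:kostant},
\begin{align*}
T\HH_k(\SU_-;L)\cong\HH_k(\U_-;L(\G,\La))
&\cong\bigoplus_{w\in W^0_k}L(\cL,w\circ\La)\\
&\cong T\Big(\bigoplus_{w\in W^0_k}L(\sL,\theta(w\circ\La))\Big).
\end{align*}
Corollary \ref{cor:iso} now gives the isomorphism.

For the characters it suffices to show that $\omega^{\mf x}$ equals the linear
map $\omega'$ defined on the Schur basis by
$\ch L(\cL,\mu)\mapsto\ch L(\sL,\theta(\mu))$. Let $Q$ be any of the modules
in the proof of Proposition \ref{prop:irr}. Then $TQ$ is a tensor product of
ordinary exterior powers, and so is a finite direct sum of modules
$L(\cL,\mu)$ with $\mu\in\PL$. By Proposition \ref{prop:irr} and Corollary
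\ref{cor:iso}, $Q$ is the direct sum of the corresponding
$L(\sL,\theta(\mu))$. Together with \eqref{eq:omega} this gives
$\omega'(\ch TQ)=\ch Q=\omega^{\mf x}(\ch TQ)$. The characters $\ch TQ$ are
all the products of elementary symmetric functions, and these form a basis.
Hence $\omega'=\omega^{\mf x}$.
\end{proof}

\begin{rem}
Theorem 5.1 of \cite{CK} is the case $\La=\La^{\mf x}(\la)$, $\la\in\mc P(G)$,
of Theorem \ref{thm:main}; see Section \ref{sec:weights}. For
$G={\rm O}(2\ell)$ it is stated there for the direct sum of the modules
attached to $\la$ and $\tilde\la$, where $\tilde\la$ is $\la$ with its first
column replaced by one of length $2\ell-\la'_1$. That statement is the sum of
two instances of Theorem \ref{thm:main}. The formula for the separate summands
also follows from \cite{CLW1}.
\end{rem}

\section{Index of notation}\label{sec:index}

\begin{itemize}
\item[$\cdot$] $a_i$, $b_j$, $\prec$: the indices of a block and their order,
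Section \ref{sec:super}.
\item[$\cdot$] $\deg$, $T$: the degree and the degree $0$ part,
Section \ref{sec:polar}.
\item[$\cdot$] $F_{rs}$, $h_r$, $\eta_r$, $V$: matrix units, Cartan elements,
basic weights and natural modules of $\sL$, Section \ref{sec:super}.
\item[$\cdot$] $\G$, $\cL$, $\U_\pm$: the parts of $\SG$, $\sL$, $\SU_\pm$ with
integral indices, Section \ref{sec:even}.
\item[$\cdot$] $\G_n$, $W^0_k$, $w\circ\mu$: finite-rank subalgebras, coset
representatives and the dot action, Section \ref{sec:kostant}.
\item[$\cdot$] $\PL$, $\La^{\mf x}(\la)$, $\theta$: highest weights and their
correspondence, Section \ref{sec:weights}.
\item[$\cdot$] $Q_\nu$, $\xi_\nu$, $\ov\xi_\nu$: a product of exterior powers
and its two distinguished vectors, Section \ref{sec:hw}.
\item[$\cdot$] $\omega^{\mf x}$: the homomorphism \eqref{eq:omega}.
\end{itemize}

\end{document}
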